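\documentclass[a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,booktabs}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ASTZ}{\mathcal{AST\!Z}}
\newcommand{\CSSPP}{\mathcal{CSSPP}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A Sixfold Refined Enumeration of Alternating Sign Trapezoids\\ and Column Strict Shifted Plane Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that six statistics on alternating sign trapezoids have the same joint distribution as six statistics on column strict shifted plane partitions. Four of the pairs were known. The fifth involves the inversion number and settles a conjecture of Behrend and Fischer, which H\"ongesberg had obtained for trapezoids with a single $1$-column in the left half. The sixth pairs the position of the $1$ in the top row of the trapezoid with a hook length read off from the first row of the plane partition. There is no restriction on the dimensions or on the number of $1$-columns in the left half. We also give a formula for the refined enumeration when all $1$-columns are prescribed. The proofs are algebraic.
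\end{abstract}

\section{Introduction}

Mills, Robbins, and Rumsey \cite{MRR83} singled out three statistics on alternating sign matrices (ASMs): the number of $-1$s, the inversion number, and the position of the $1$ in the top row. They proposed counterparts on descending plane partitions, and Behrend, Di Francesco, and Zinn-Justin \cite{BDZ12} proved that the two triples are equidistributed.

Descending plane partitions are one member of an infinite family going back to Andrews \cite{And79}, the column strict shifted plane partitions (CSSPPs) of a fixed class. The matching family of alternating sign arrays consists of the alternating sign trapezoids (ASTZs), which extend the alternating sign triangles of Ayyer, Behrend, and Fischer \cite{ABF20}. Fischer \cite{Fis19} proved that the two families are equinumerous and found three pairs of equidistributed statistics. H\"ongesberg \cite{Hon22} added the number of $-1$s. In \cite{Hon21}, he gave bijections for ASTZs with exactly one $1$-column in the left half, and observed that these respect the inversion number as well.

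In this paper, we match all three statistics of Mills, Robbins, and Rumsey on arbitrary ASTZs, jointly with Fischer's three statistics. We first recall the objects.

\begin{definition}
Let $n\ge1$ and $l\ge2$. An \emph{$(n,l)$-ASTZ} is an array $A=(a_{i,j})_{1\le i\le n,\ i\le j\le 2n+l-1-i}$ with entries in $\{-1,0,1\}$ such that every partial row sum from the left and every partial column sum from the top is $0$ or $1$, all rows have sum $1$, and the $l-2$ central columns have sum $0$. A column with sum $s$ is an \emph{$s$-column}. A $1$-column is a \emph{$10$-column} or a \emph{$11$-column} according as its bottom entry is $0$ or $1$.
\end{definition}

We write $\ASTZ_{n,l}$ for the set of these arrays. The first $n$ columns are the \emph{left} columns, labelled $-n,\dots,-1$, and the last $n$ columns are the \emph{right} columns, labelled $1,\dots,n$. Exactly $n$ of these $2n$ columns are $1$-columns. We set
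\begin{align*}
\mu(A)&\coloneqq\#\text{ entries $-1$}, & r(A)&\coloneqq\#\text{ left $1$-columns},\\
p(A)&\coloneqq\#\text{ left $10$-columns}, & q(A)&\coloneqq\#\text{ right $10$-columns},
\end{align*}
\[
\inv(A)\coloneqq\sum_{i<i'}\sum_{j\le j'}a_{i,j}a_{i',j'}+\#\text{ left $11$-columns}.
\]
The top row contains a single $1$, and $\tp(A)\in\{1,\dots,2n+l-2\}$ denotes the index $j$ with $a_{1,j}=1$.

\begin{definition}
A \emph{CSSPP} is a filling $\pi=(\pi_{i,j})$ of a shifted Young diagram, whose row $i$ begins in column $i$, with positive integers (\emph{parts}) that decrease weakly along rows and strictly down columns. It has \emph{class $k$} if in every row the first part exceeds the length of the row by $k$.
\end{definition}

Let $\CSSPP_{n,k}$ be the set of CSSPPs of class $k$ whose first row has at most $n$ parts, including the empty one. For $1\le d\le k$, we set
\begin{align*}
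\mu_d(\pi)&\coloneqq\#\text{ parts }\pi_{i,j}\in\{2,\dots,j-i+k\}\setminus\{j-i+d\}, & r(\pi)&\coloneqq\#\text{ rows},\\
p_d(\pi)&\coloneqq\#\text{ parts }\pi_{i,j}=j-i+d, & q(\pi)&\coloneqq\#\text{ parts equal to }1,\\
\inv(\pi)&\coloneqq\#\text{ parts }\pi_{i,j}>j-i+k.
\end{align*}
These five statistics are as in \cite{Hon21}. For the new one, let $e$ be the number of parts equal to $n+k$ and let $g$ be the last part of the first row. Then
\begin{equation}\label{eq:top}
\tp(\pi)\coloneqq\begin{cases}
2n+k-1&\text{if the first row has fewer than $n$ parts},\\
1&\text{if the first row consists of $n$ parts equal to $n+k$},\\
2n+k-e-g&\text{otherwise}.
\end{cases}
\end{equation}
In the third case, $1<\tp(\pi)<2n+k-1$, and $\tp(\pi)-1$ is the largest hook length of the partition complementary to the first row in an $n\times(n+k)$ rectangle.

From now on, $k=l-1$. Our main result is the following.

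\begin{theorem}\label{thm:main}
For all $n\ge1$ and $l\ge2$,
\[
\sum_{A\in\ASTZ_{n,l}}\!\! M^{\mu(A)}R^{r(A)}P^{p(A)}Q^{q(A)}x^{\inv(A)}t^{\tp(A)}
=\!\!\sum_{\pi\in\CSSPP_{n,k}}\!\! M^{\mu_k(\pi)}R^{r(\pi)}P^{p_k(\pi)}Q^{q(\pi)}x^{\inv(\pi)}t^{\tp(\pi)}.
\]
\end{theorem}

We call the summands \emph{weights}, and we denote the left-hand side by $Z_n(t)$ and the right-hand side by $C_n(t)$, with $Z_0=C_0=1$. Table~\ref{tab:ex} shows an example. With suitably adjusted weights, the theorem also holds for $l=1$; see Section~\ref{sec:one}.

\begin{table}[ht]
\centering
\caption{The case $n=2$, $l=4$. Rows are separated by a slash, and $\bar1$ stands for $-1$.}
\label{tab:ex}
$\begin{array}{ccc@{\qquad\qquad}ccc}
\toprule
A&\pi&\text{weight}&A&\pi&\text{weight}\\\midrule
100000/1000&55/4&R^2x^3t&000100/10\bar11&52&MRxt^4\\
100000/0001&55&Rx^2t&000010/1000&51&RQxt^5\\
010000/0001&54&RPxt^2&000001/1000&4&Rxt^6\\
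001000/1\bar101&53&MRxt^3&000001/0001&\emptyset&t^6\\
\bottomrule
\end{array}$
\end{table}

Let $j(A)$ be the largest label of a right $0$-column of $A$, or $0$ if there is none, and let $j(\pi)$ be the length of the first row of $\pi$.

\begin{corollary}\label{cor:BF}
For all $n\ge1$, $l\ge2$, and $1\le d\le l-1$, the tuple $(\mu,r,p,q,\inv,j)$ on $\ASTZ_{n,l}$ has the same distribution as $(\mu_d,r,p_d,q,\inv,j)$ on $\CSSPP_{n,l-1}$.
\end{corollary}

The bijections of \cite{Hon21} prove the part of this statement with $r=1$. Without the last entry, the case $d=l-1$ is the conjecture of Behrend and Fischer recorded in \cite[Section~4.2]{Hon21}, where the extension to all $d$ is proposed on the basis of computer experiments.

H\"ongesberg also counts the ASTZs with $r=1$ whose $1$-columns are prescribed. Our proof passes through a formula for arbitrary $r$. Put $w\coloneqq M-x-1$ and
\[
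f(z,z')\coloneqq\frac{x+wz+zz'}{z'-z},\qquad
\langle\varphi_1,\dots,\varphi_n\rangle(z_1,\dots,z_n)\coloneqq\Sym\Big[\prod_{i<j}f(z_i,z_j)\prod_i\varphi_i(z_i)\Big],
\]
where $\Sym$ is the sum over all permutations of the variables. If the $\varphi_i$ are power series in $z-1$, then the bracket is a power series in the $z_i-1$, being an antisymmetric series divided by the Vandermonde product. Throughout, $y$ and $z$ are related by $z=1-My$, and likewise $z_i=1-My_i$. For $h\ge1$, let
\[
\xi\coloneqq\frac{xy}{z(z+xy)},\quad \eta\coloneqq\frac{-yz}{1-y},\quad
\lambda_h(z)\coloneqq xz^n\,\frac{z+Py}{z+xy}\,\xi^{h-1},\quad
\rho_h(z)\coloneqq z^{n+k}\,\frac{1-Qy}{1-y}\,\eta^{h-1}.
\]

\begin{theorem}\label{thm:columns}
Let $n\ge h_1>\dots>h_r\ge1$ and $1\le h_{r+1}<\dots<h_n\le n$. Suppose that all $h_i<n$ or that $t=1$. Then the total weight of the $(n,l)$-ASTZs with $1$-columns $-h_1,\dots,-h_r,h_{r+1},\dots,h_n$ is
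\[
R^r\,\langle\lambda_{h_1},\dots,\lambda_{h_r},\rho_{h_{r+1}},\dots,\rho_{h_n}\rangle(1,\dots,1,t).
\]
\end{theorem}

This covers all cases, because $\tp(A)$ is determined as soon as some $h_i$ equals $n$. For $x=t=1$, an operator formula for the same sum is given in \cite{Hon22}.

The paper is organised as follows. Section~\ref{sec:rep} encodes ASTZs as truncated monotone triangles, which yields Theorem~\ref{thm:columns}, and CSSPPs as lattice paths. Section~\ref{sec:proof} relates both sides of Theorem~\ref{thm:main} to a single determinant and then treats general $d$ and $l=1$. Section~\ref{sec:remarks} contains some concluding remarks.

\section{Trees and lattice paths}\label{sec:rep}

\subsection{ASTZs as trees}

For strictly increasing integer sequences $\bb=(b_1,\dots,b_m)$ and $\bb'=(b'_1,\dots,b'_{m-1})$ with $m\ge1$, we write $\bb'\prec\bb$ if $b_i\le b_i'\le b_{i+1}$ for all $i$. We identify such sequences with sets. The entry $b_i'$ is \emph{left-leaning} if $b_i'=b_i$, \emph{right-leaning} if $b_i'=b_{i+1}$, and \emph{special} otherwise. Let
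\[
W_u(\bb,\bb')\coloneqq u^{\sum b_i-\sum b_i'}\,(x/u)^{\#\text{left-leaning}}\;u^{\#\text{right-leaning}}\;(x/u+w+u)^{\#\text{special}}
\]
and $F_{\bb}\coloneqq\langle z^{b_1},\dots,z^{b_m}\rangle$. The next lemma is a form of the generating function for monotone triangles of Fischer and Schreier-Aigner \cite{FSA23}. We include a short proof.

\begin{lemma}\label{lem:row}
We have $\sum_{\bb'\prec\bb}W_u(\bb,\bb')F_{\bb'}(z_1,\dots,z_{m-1})=F_{\bb}(z_1,\dots,z_{m-1},u)$.
\end{lemma}

\begin{proof}
We first sum $W_u(\bb,\bb')\prod_i z_i^{b'_i}$ over all $b'_i\in[b_i,b_{i+1}]$, without requiring $\bb'$ to be strict. The geometric series give
\[
u^{\sum b_i}\prod_{i=1}^{m-1}\Big(f(z_i,u)(z_i/u)^{b_i}+f(u,z_i)(z_i/u)^{b_{i+1}}\Big).
\]
Expand the product, and index its terms by words in the letters $\mathsf L$ (first summand) and $\mathsf R$ (second summand). A coincidence $b'_{i-1}=b'_i$ forces both entries to equal $b_i$ and contributes $x(z_{i-1}z_i/u^2)^{b_i}$. Two coincidences never share an entry, since $\bb$ is strict. By inclusion--exclusion, restricting to strict $\bb'$ therefore replaces $f(u,z_{i-1})f(z_i,u)$ by $f(u,z_{i-1})f(z_i,u)-x$ wherever a word has $\mathsf{RL}$ in positions $i-1,i$.

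Now multiply by $\prod_{i<j}f(z_i,z_j)$ and symmetrise. The function
\[
f(z,z')\big(f(u,z)f(z',u)-x\big)=\frac{(x+wz+zz')(x+wz'+zz')(x+wu+u^2)}{(z'-z)(z-u)(u-z')}
\]
is antisymmetric in $z,z'$, and the remaining factors are symmetric in $z_{i-1},z_i$. Hence every word containing $\mathsf{RL}$ contributes $0$. The word $\mathsf L^{i-1}\mathsf R^{m-i}$ contributes precisely those terms of $F_{\bb}(z_1,\dots,z_{m-1},u)$ in which $u$ is the $i$th variable.
\end{proof}

We use the truncated monotone triangles, or trees, of Fischer \cite{Fis18,Fis19} in the following form. Fix integers $c_1<\dots<c_n$, the \emph{sources}, with \emph{levels} $h_i\in\{1,\dots,n+1\}$ such that $h_1\ge\dots\ge h_r$ and $h_{r+1}\le\dots\le h_n$. The first $r$ sources are \emph{left} and the others are \emph{right}. A \emph{tree} is a sequence of pairs $\bb'_h\prec\bb_h$, $1\le h\le n$, such that
\[
\bb_h=\bb'_{h-1}\cup\{c_i\mid h_i=h\},\qquad \bb'_0=\emptyset.
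\]
The entries of $\bb'_{h-1}$ lie in the convex hull of the sources of level less than $h$, so new sources are always attached at the ends. The weight of the tree is $\prod_hW_{u_h}(\bb_h,\bb_h')$.

\begin{lemma}\label{lem:tree}
The total weight of these trees is $\langle z^{c_1}g_1,\dots,z^{c_n}g_n\rangle(u_1,\dots,u_n)$, where
\[
g_i(z)=\prod_{h<h_i}f(z,u_h)^{-1}\quad\text{for }i\le r,\qquad g_i(z)=\prod_{h<h_i}f(u_h,z)^{-1}\quad\text{for }i>r.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The indices with $h_i=1$ form an interval $I$, and $g_i(u_1)=0$ for $i\notin I$. Thus only those terms of the bracket survive in which $u_1$ is in a position from $I$. If $I$ is empty, the bracket vanishes and there are no trees.

Otherwise, fix the values $z_i\in\{u_2,\dots,u_n\}$ for $i\notin I$, and let $\mathbf u$ consist of the remaining elements of $\{u_2,\dots,u_n\}$. Summing over the arrangements within $I$ produces the factor $F_{\bb_1}(\mathbf u,u_1)$. For $i\notin I$, the factor $f$ between $z_i$ and $u_1$ cancels against the factor of $g_i$ with $h=1$. By Lemma~\ref{lem:row}, the bracket is therefore a sum over $\bb_1'\prec\bb_1$ of $W_{u_1}(\bb_1,\bb_1')$ times a bracket in $u_2,\dots,u_n$. The latter belongs to the trees on the levels $2,\dots,n$ whose sources are the $c_i$ with $i\notin I$ together with the entries of $\bb_1'$, placed on the lowest level. The induction hypothesis completes the proof.
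\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:columns}]
We number the rows of $A$ from the bottom and call these numbers levels. The row of level $h$ runs from the column with index $n+1-h$ (label $-h$) to the column with index $n+k-1+h$ (label $h$). Among these indices, let $\bb_h$ list the columns whose entries on the levels $\ge h$ sum to $1$, and let $\bb_h'$ list those whose entries on the levels $>h$ sum to $1$. The row is the difference of the indicator vectors of $\bb_h$ and $\bb_h'$, and the row conditions say that $\bb_h'\prec\bb_h$. So the ASTZs in question correspond to the trees with levels $h_i$ and sources
\[
c_i=n+1-h_i\quad(i\le r),\qquad c_i=n+k-1+h_i\quad(i>r).
\]
Special entries correspond to $-1$s, and $\bb_n=(\tp(A))$. The source $c_i$ is a $10$-column if and only if $c_i\in\bb'_{h_i}$. It is then left-leaning for $i\le r$ and right-leaning for $i>r$.

Write the double sum in $\inv(A)$ as $\sum_{i',j}\big(\sum_{i<i'}a_{i,j}\big)\big(\sum_{j'\ge j}a_{i',j'}\big)$. A position $(i',j)$ inside the trapezoid contributes $1$ if it corresponds to a left-leaning entry and $0$ otherwise. A position outside contributes $1$ if it lies below a left $1$-column and $0$ otherwise. If $\ell(A)$ is the number of left-leaning entries, it follows that
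\begin{equation}\label{eq:inv}
\inv(A)=\ell(A)+\sum_{i\le r}(h_i-1)+r-p(A)=\ell(A)-p(A)+\sum_{i\le r}h_i .
\end{equation}
Hence the weight of $A$ is the weight of its tree at $(u_1,\dots,u_n)=(1,\dots,1,t)$, multiplied by $R^rx^{h_1+\dots+h_r}(P/x)^{p(A)}Q^{q(A)}$.

Expand $(P/x)^{p(A)}Q^{q(A)}$ as a sum over sets of marked $10$-columns, where a marked left column has weight $(P-x)/x$ and a marked right column has weight $Q-1$. Deleting each marked $c_i$ from $\bb_{h_i}$ and $\bb'_{h_i}$ is a bijection onto the trees in which the marked sources have level $h_i+1$. Since $u_{h_i}=1$ by assumption, this removes a factor $x$ for each marked left source and nothing else.

The $g_i$ are power series in $z-1$ and the $u_h-1$, because the numerator of $f$ equals $M$ at $(1,1)$. So we may specialise Lemma~\ref{lem:tree}. After summing over the markings, a left or right source of level $h$ contributes
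\[
x^hz^{n+1-h}f(z,1)^{1-h}\Big(1+\frac{P-x}{f(z,1)}\Big)\qquad\text{or}\qquad z^{n+k-1+h}f(1,z)^{1-h}\Big(1+\frac{Q-1}{f(1,z)}\Big)
\]
to the bracket. As $f(z,1)=x+z/y$ and $f(1,z)=1-1/y$, these are $\lambda_h$ and $\rho_h$.
\end{proof}

\subsection{CSSPPs as lattice paths}\label{sec:paths}

We use the standard encoding, as in \cite[Section~2.2]{Hon21}. A row of length $a+1$ becomes a path from $(0,a+k)$ to $(a,0)$ with rightward and downward unit steps. Each part $\pi_{i,j}$ with $j>i$ gives a horizontal step ending at $(j-i,\pi_{i,j}-1)$. Column strictness means that the paths are nonintersecting.

The \emph{diagonal} of a point is its ordinate minus its abscissa. Every step lowers the diagonal by one, and the step belonging to $\pi_{i,j}$ starts on diagonal $\pi_{i,j}-(j-i)$. The weight of $\pi$ at $t=1$ is thus obtained as follows. Each path has a factor $Rx$, where $x$ accounts for the first part of the row. A horizontal step has weight $x$ if it starts on a diagonal greater than $k$, weight $P$ if it starts on diagonal $k$, weight $Q$ if it is at height $0$, and weight $M$ otherwise.

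Every path has exactly one point $(m,m+k)$ on diagonal $k$. The paths from $(0,i+k)$ to this point have total weight $U_{i,m}\coloneqq\binom im x^{m+1}$, if we include the first part but not $R$. Let $V_{m,j}$ be the total weight of the paths from this point to $(j,0)$. Choosing the number of horizontal steps at each of the heights $m+k,\dots,0$ gives
\begin{equation}\label{eq:V}
\sum_jV_{m,j}y^j=y^m\Big(1+\frac{Py}z\Big)\frac1{z^{m+k-1}}\,\frac1{1-Qy}=\Big(\frac yz\Big)^m\chi(y),\qquad\chi(y)\coloneqq\frac{z+Py}{z^k(1-Qy)}.
\end{equation}
Put $K_{i,j}\coloneqq\delta_{i,j}+R\sum_mU_{i,m}V_{m,j}$. Then
\begin{equation}\label{eq:K}
K(v,y)\coloneqq\sum_{i,j\ge0}K_{i,j}v^iy^j=\frac1{1-vy}+\frac{Rx\,\chi(y)}{1-v(1+xy/z)} .
\end{equation}
Expanding into principal minors and applying the Lindstr\"om--Gessel--Viennot lemma \cite{GV85}, we obtain $C_n(1)=\det_{0\le i,j\le n-1}(K_{i,j})$.

\section{The proof}\label{sec:proof}

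Let $N\coloneqq n-1$. In this section, the unindexed variables are specialised to $z=t$, $y=(1-t)/M$, and $v=My=1-t$, and functions of $t$ are expanded as power series in $y$. In the infinite matrix $(K_{i,j})$, replace row $N$ by $\sum_{i\ge N}v^{i-N}(\text{row }i)$ and then column $N$ by $\sum_{j\ge N}y^{j-N}(\text{column }j)$. Let $D$ be the minor of the resulting matrix on the indices $0,\dots,N$. We also put
\[
E\coloneqq R\,\frac{x^nt^2(t+Py)}{t^2-xMy^2}+\frac{t^{2n+k-1}(1-Qy)}{1-My^2}.
\]
Finally, let $Z_n^\circ$ and $C_n^\circ$ be the parts of $Z_n(t)$ and $C_n(t)$ that come from objects with $1<\tp<2n+k-1$.

\subsection{From ASTZs to the determinant}

\begin{proposition}\label{prop:A}
We have $Z_n^\circ+E\,Z_{n-1}(1)=t^{2n+k-1}(1-Qy)\,D$.
\end{proposition}

We need Fischer's Littlewood-type identity \cite[Sections~1 and~2.1]{Fis24}. With parameters $\alpha$ and $\beta$, it states that, as formal power series in $X_1,\dots,X_m$,
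\begin{multline}\label{eq:Littlewood}
\Sym\Bigg[\prod_{i<j}\frac{\alpha+(\alpha+\beta)X_i+X_j+X_iX_j}{X_j-X_i}\sum_{0\le s_1<\dots<s_m}\prod_i\Big(\frac{X_i(1+X_i)}{\alpha+X_i}\Big)^{s_i}\Bigg]\\
=\prod_i\frac{\alpha+X_i}{\alpha-X_i^2}\prod_{i<j}\frac{\alpha(1+X_i)(1+X_j)+\beta X_iX_j}{\alpha-X_iX_j}.
\end{multline}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Consider the sum with unbounded levels
\[
S(z_1,\dots,z_n)\coloneqq\sum_{r=0}^nR^r\sum_{h_1>\dots>h_r\ge1}\ \sum_{1\le h_{r+1}<\dots<h_n}\langle\lambda_{h_1},\dots,\lambda_{h_r},\rho_{h_{r+1}},\dots,\rho_{h_n}\rangle .
\]
It converges formally, since $\lambda_h$ and $\rho_h$ are divisible by $y^{h-1}$. We show that both sides of the proposition equal $S(1,\dots,1,t)$. We shall use
\begin{equation}\label{eq:geom}
1-\xi=\frac{z^2-xMy^2}{z(z+xy)},\qquad 1-\eta=\frac{1-My^2}{1-y},\qquad \xi f(z,1)=\frac xz,\qquad\eta f(1,z)=z.
\end{equation}

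\emph{The left-hand side.} By Theorem~\ref{thm:columns}, the terms with all $h_i<n$ add up to $Z_n^\circ$. Consider any other term. Whenever $h_i\ge n$, the $i$th function in the bracket is a power series times $f(\,\cdot\,,1)^{-N}$ or $f(1,\,\cdot\,)^{-N}$, according as $i\le r$ or $i>r$. Replace this factor by $\prod_{h\le N}f(\,\cdot\,,u_h)^{-1}$ or $\prod_{h\le N}f(u_h,\,\cdot\,)^{-1}$, respectively, and evaluate the bracket at $(u_1,\dots,u_N,t)$. The original term is recovered by setting all $u_h=1$.

Only permutations with $t$ in position $i$ survive. Hence the term vanishes if two of the levels are at least $n$. Otherwise $i=1\le r$ or $i=n>r$, and the inserted product cancels all factors $f$ between $t$ and the $u_h$. What is left is $f(t,1)^N\lambda_{h_1}(t)$ or $f(1,t)^N\rho_{h_n}(t)$, times the bracket of the other $N$ functions. Passing from $n$ to $n-1$ in the definition of these functions divides their bracket by the product of its variables, which is immaterial at $(1,\dots,1)$. Their levels are at most $n-1$, so Theorem~\ref{thm:columns} with $t=1$ shows that these brackets, with their powers of $R$, sum to $Z_{n-1}(1)$. By \eqref{eq:geom}, the factor in front is
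\[
R\sum_{h\ge n}f(t,1)^N\lambda_h(t)+\sum_{h\ge n}f(1,t)^N\rho_h(t)=E.
\]

\emph{The right-hand side.} Put $\theta_{ij}\coloneqq z_iz_j-xMy_iy_j$ and $\tau_{ij}\coloneqq1-My_iy_j$. Applying \eqref{eq:Littlewood} with $X=1/z-1$, $\alpha=M/x$, $\beta=-1/x$ and the variables in reverse order, and then with $X=z-1$, $\alpha=M$, $\beta=-x$, we get
\begin{align*}
\sum_{h_1>\dots>h_m\ge1}\langle\lambda_{h_1},\dots,\lambda_{h_m}\rangle&=\prod_i\frac{xz_i^{n+1}(z_i+Py_i)}{\theta_{ii}}\prod_{i<j}\frac{x\tau_{ij}}{\theta_{ij}},\\
\sum_{1\le h_1<\dots<h_m}\langle\rho_{h_1},\dots,\rho_{h_m}\rangle&=\prod_i\frac{z_i^{n+k}(1-Qy_i)}{\tau_{ii}}\prod_{i<j}\frac{\theta_{ij}}{\tau_{ij}}.
\end{align*}
Group the terms of $S$ by the set $L$ of indices of the variables in the first $r$ positions. This gives
\begin{equation}\label{eq:subsets}
S=\prod_iz_i^{n+k}(1-Qy_i)\sum_{L\subseteq\{1,\dots,n\}}T_L\prod_{i\in L}Rx\,\chi(y_i),
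\end{equation}
where
\[
T_L\coloneqq\prod_{i\in L}\frac{z_i}{\theta_{ii}}\prod_{i\notin L}\frac1{\tau_{ii}}
\prod_{\substack{i<j\\i,j\in L}}\frac{x\tau_{ij}}{\theta_{ij}}\prod_{\substack{i<j\\i,j\notin L}}\frac{\theta_{ij}}{\tau_{ij}}\prod_{\substack{i\in L\\j\notin L}}f(z_i,z_j).
\]
Let $v_i\coloneqq My_i$. Let $Y_j\coloneqq1+xy_j/z_j$ for $j\in L$ and $Y_j\coloneqq y_j$ for $j\notin L$. Then
\[
1-v_iY_j=\begin{cases}\theta_{ij}/z_j&j\in L,\\ \tau_{ij}&j\notin L,\end{cases}
\qquad\quad
\frac{Y_i-Y_j}{y_i-y_j}=\begin{cases}x/(z_iz_j)&i,j\in L,\\ f(z_i,z_j)/z_i&i\in L,\ j\notin L,\\ 1&i,j\notin L.\end{cases}
\]
Cauchy's formula $\det\big((1-v_iY_j)^{-1}\big)=\prod_{i<j}(v_j-v_i)(Y_j-Y_i)\big/\prod_{i,j}(1-v_iY_j)$ therefore shows that
\[
T_L=\prod_{i<j}\frac{\theta_{ij}\tau_{ij}}{(v_j-v_i)(y_j-y_i)}\;\det\Big(\frac1{1-v_iY_j}\Big).
\]
By \eqref{eq:K} and linearity in the columns, \eqref{eq:subsets} becomes
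\[
S=\prod_iz_i^{n+k}(1-Qy_i)\prod_{i<j}\theta_{ij}\tau_{ij}\cdot\frac{\det\big(K(v_i,y_j)\big)}{\prod_{i<j}(v_j-v_i)(y_j-y_i)} .
\]
Now set $y_1=\dots=y_N=0$ and $y_n=y$. The two products in front become $t^{n+k}(1-Qy)$ and $t^{n-1}$. The quotient is the determinant of the successive divided differences of $K$ in both arguments. At the nodes $0,\dots,0,v$, the successive divided differences of a series $\sum\gamma_iv^i$ are $\gamma_0,\dots,\gamma_{N-1}$ and $\sum_{i\ge N}\gamma_iv^{i-N}$. Hence the quotient becomes $D$.
\end{proof}

\subsection{From the determinant to CSSPPs}

\begin{proposition}\label{prop:C}
We have $C_n^\circ+E\,C_{n-1}(1)=t^{2n+k-1}(1-Qy)\,D$.
\end{proposition}

\begin{proof}
The row and column operations defining $D$ replace $\delta_{N,N}$ by $1/(1-vy)$, and they replace $U_{N,m}$ and $V_{m,N}$ by
\[
\widehat U_m\coloneqq\sum_{i\ge N}v^{i-N}U_{i,m}\qquad\text{and}\qquad\widehat V_m\coloneqq\sum_{j\ge N}y^{j-N}V_{m,j}.
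\]

Let first $m<N$. Since $v=1-t$,
\[
\sum_{i\ge N}v^{i-N}(1+s)^i=\frac{(1+s)^N}{t(1+s)-s}=\sum_{e\ge1}t^{-e}s^{e-1}(1+s)^{N-e}.
\]
Taking the coefficient of $s^m$ gives $\widehat U_m=x^{m+1}\sum_{e=1}^{m+1}t^{-e}\binom{N-e}{m-e+1}$. This counts the paths from $(0,N+k)$ to $(m,m+k)$ with an extra factor $t^{-e}$, where $e-1$ is the number of horizontal steps at height $N+k$.

For $\widehat V_m$, cut each path just after the horizontal step that reaches abscissa $N$, say at height $g-1$. The possible continuations have generating function $(1-My)^{1-g}/(1-Qy)$. Thus $\widehat V_m$ counts the paths from $(m,m+k)$ to $(N,0)$ with an extra factor $t^{1-g}/(1-Qy)$, where $g-1$ is the number of vertical steps at abscissa $N$.

Let now $m\ge N$. As $U_{i,m}=V_{m,i}=0$ for $i<N$, these terms occur only in the entry $(N,N)$. We have $\widehat U_m=x^{m+1}v^{m-N}t^{-m-1}$ and, by \eqref{eq:V}, $\widehat V_m=y^{m-N}t^{-m}\chi(y)$. Together with the replacement of $\delta_{N,N}$, they contribute
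\[
\frac1{1-vy}+R\sum_{m\ge N}\widehat U_m\widehat V_m=\frac1{1-My^2}+\frac{Rx^nt^{3-2n}\chi(y)}{t^2-xMy^2}=\frac{E}{t^{2n+k-1}(1-Qy)}
\]
to that entry, whose cofactor is $C_{n-1}(1)$.

After this contribution is removed, the matrix has the form $\operatorname{diag}(1,\dots,1,0)+RG$. Here $G_{i,j}$ counts the paths from $(0,i+k)$ to $(j,0)$ that avoid the point $(N,N+k)$, with the extra factors just described. Apart from a factor $1/t$ in row $N$ and a factor $1/(1-Qy)$ in column $N$, these factors are edge weights. Indeed, only paths starting at $(0,N+k)$ can use height $N+k$, and only paths ending at $(N,0)$ can use abscissa $N$. So the Lindstr\"om--Gessel--Viennot lemma applies.

The determinant of $\operatorname{diag}(1,\dots,1,0)+RG$ is the sum of the principal minors of $RG$ that contain the index $N$. It therefore counts the CSSPPs whose first row has $n$ parts, not all equal to $n+k$. The numbers $e$ and $g$ are those in \eqref{eq:top}, so the extra factor of such a CSSPP $\pi$ is
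\[
\frac{t^{1-e-g}}{1-Qy}=\frac{t^{\tp(\pi)}}{t^{2n+k-1}(1-Qy)}.
\]
Adding the two contributions proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tp(A)$ is $1$ or $2n+k-1$, deleting the top row of $A$ leaves an arbitrary element of $\ASTZ_{n-1,l}$. By \eqref{eq:inv}, the weight at $t=1$ loses the factor $Rx^n$ in the first case and is unchanged in the second. Hence
\[
Z_n(t)=Z_n^\circ+(Rx^nt+t^{2n+k-1})\,Z_{n-1}(1).
\]
A first row of $n$ parts equal to $n+k$ has weight $Rx^n$ and can be placed above any element of $\CSSPP_{n-1,k}$. So the same relation holds with $C$ in place of $Z$. By induction, $Z_{n-1}(1)=C_{n-1}(1)$. Propositions~\ref{prop:A} and~\ref{prop:C} then give $Z_n^\circ=C_n^\circ$, and the theorem follows.
\end{proof}

\subsection{Varying the parameter $d$}

\begin{proof}[Proof of Corollary~\ref{cor:BF}]
Let first $d=k$. We have $j(A)\le m$ if and only if the top $n-m$ rows of $A$ have the form $(0\,\dots\,0\,1)$. Deleting these rows is a bijection onto $\ASTZ_{m,l}$ that preserves $\mu,r,p,q$, and $\inv$. Likewise, $j(\pi)\le m$ means that $\pi\in\CSSPP_{m,k}$. So the claim follows from $Z_m(1)=C_m(1)$ for $0\le m\le n$.

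For $1\le d<k$, we use the Bender--Knuth involution \cite{BK72} in terms of paths. Every path has a step starting on diagonal $d+1$, followed by a step starting on diagonal $d$. Neither is a horizontal step at height $0$. Consider the paths for which exactly one of these two steps is horizontal, and group them into maximal blocks that occupy consecutive points of diagonal $d+1$. Keep all other steps fixed. In a block of $s$ paths, nonintersection then requires exactly that, for some $0\le a\le s$, the $a$ rightmost paths take the horizontal step first and the others take it second.

Replacing $a$ by $s-a$ in every block defines an involution $\sigma_d$ on $\CSSPP_{n,k}$. It exchanges $p_d$ and $p_{d+1}$, and it preserves the shape, $q$, and $\inv$. The sum $\mu_d+p_d+q+\inv$ is the number of parts for every $d$, so $\sigma_d$ also exchanges $\mu_d$ and $\mu_{d+1}$. Thus $\sigma_{k-1}\cdots\sigma_d$ reduces the claim to the case $d=k$.
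\end{proof}

The same argument shows that Theorem~\ref{thm:main} holds with $\mu_d$ and $p_d$ for every $d$, provided that $\tp(\pi)$ is replaced by $\tp(\sigma_{k-1}\cdots\sigma_d\,\pi)$.

\subsection{The case $l=1$}\label{sec:one}

An $(n,1)$-ASTZ is defined as before, except that the single entry of the bottom row may also be $0$. As in \cite{Hon21,Hon22}, the central column is included in $r$ but not in $p$ or $q$, and it contributes a factor $P+Q-M$ if it is a $10$-column. We put $\inv(A)\coloneqq r(A)+\inv(A^-)$, where $A^-$ is $A$ without its bottom row and has $n-1$ left columns. For $n=1$, we put $\tp(A)\coloneqq1$.

A CSSPP of class $0$ receives $t^{\tp(\pi)}$ times the path weight from Section~\ref{sec:paths}, with one exception. The step from $(0,0)$ to $(1,0)$, which stands for a part $\pi_{i,i+1}=1$, has weight $P+Q-M$. For $x=t=1$, these are the weights used in \cite{Hon21,Hon22}.

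\begin{theorem}
With these weights, $Z_n(t)=C_n(t)$ also holds for $l=1$.
\end{theorem}

\begin{proof}
For CSSPPs, the only new case is $m=k=0$ in \eqref{eq:V}. There the left-hand side is $1+(P+Q-M)y/(1-Qy)=\chi(y)$, as required. The proof of Proposition~\ref{prop:C} is unchanged.

For ASTZs, the labels $-1$ and $1$ now both refer to the column with index $n$. We examine the bottom level of the brackets in Theorem~\ref{thm:columns} by the induction step of Lemma~\ref{lem:tree}. If there is no source of level $1$, the bracket vanishes. If there is exactly one, it cannot be marked, and $\bb_1'=\emptyset$. The central column of $A^-$ then sums to $0$. A left source gives the factor $Rx$ and accounts for the bottom entry $1$. A right source gives the factor $1$ and accounts for the bottom entry $0$.

Suppose that there are two sources of level $1$. If neither is marked, we replace Lemma~\ref{lem:row} by the identity $F_{(n,n)}(z,u)=-wu^nF_{(n)}(z)$. If one is marked, it moves to level $2$. If both are marked, the term vanishes. In each surviving case, the higher levels describe the arrays $A^-$ whose central column sums to $1$. The total factor is
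\[
Rx\big(-w+(P-x)+(Q-1)\big)=Rx(P+Q-M).
\]
In all cases, the exponent of $x$ is the right-hand side of \eqref{eq:inv}, with left-leaning entries counted on the levels $\ge2$. This equals $r(A)+\inv(A^-)$. So the brackets add up to the stated weights, and Proposition~\ref{prop:A} and the final induction carry over.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Comparison with earlier work}

The route through trees, a Littlewood-type identity, and the Cauchy determinant is that of Fischer \cite{Fis19} and H\"ongesberg \cite{Hon22}. The inversion number can be included because of the second parameter in \eqref{eq:Littlewood}. Leaving one variable free in order to record the top row is familiar from ASMs \cite{Zei96,BDZ12}. For trapezoids, this variable enters both a row and a column of the determinant, which explains why $\tp(\pi)$ involves both ends of the first row.

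For alternating sign triangles, that is, for $l=3$, the number of $-1$s and a version of the inversion number are matched with their analogues on ASMs in \cite{ABF20}. Fischer \cite{Fis19b} matched the position of the top $1$ of an ASM with a statistic on triangles that counts certain columns. That statistic is different from $\tp(A)$.

\subsection{On shapes and bijections}

The labels of the right $0$-columns of an ASTZ are in general not distributed like the row lengths of a CSSPP \cite[Section~4.4]{Hon21}. For $r=2$, Corollary~\ref{cor:BF} supplies a substitute: the pair $(j,\ \inv+\mu+p+q-j)$ on ASTZs is distributed like the shape. We do not have a counterpart of the whole shape for $r\ge3$.

Theorem~\ref{thm:main} implies that bijections preserving all six statistics exist, but our proof does not construct one. In this respect it does not replace the constructions of \cite{Hon21}, and we leave a direct bijective proof as an open problem.

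\end{document}
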